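\documentclass[12pt]{article}
\title{A short proof of the dp-finite Shelah conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\dpr}{\operatorname{dp-rk}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Kk}{\mathbb{K}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of Johnson's theorem that an infinite dp-finite
  field is algebraically closed, real closed, or has a non-trivial
  definable henselian valuation.  The argument also shows that dp-finite
  valued fields are henselian, and that an unstable dp-finite expansion
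  of a field has exactly one definable V-topology.  It starts from basic
  properties of dp-rank and uses no result from the series of papers
  containing the original proof.
\end{abstract}

\section{Introduction}
This paper gives new proofs of three theorems of Johnson
\cite[Theorems~1.1, 1.2, 1.5]{VI} on fields of finite dp-rank, or
\emph{dp-finite} fields.

\begin{theorem}[henselianity]\label{thm:hens}
  Every dp-finite valued field is henselian.
\end{theorem}

\begin{theorem}[Shelah conjecture, dp-finite case]\label{thm:shelah}
  An infinite dp-finite field is algebraically closed, or is real
  closed, or has a non-trivial henselian valuation ring definable in the
  language of rings.
\end{theorem}

\begin{theorem}\label{thm:vtop}
  An unstable dp-finite expansion of a field has exactly one definable
  V-topology.
\end{theorem}

The classification of dp-finite fields \cite[Theorem~1.3]{VI} then
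follows from the work of Halevi, Hasson, and Jahnke \cite{HHJ1}.

\subsection{Comparison with the original proof}
Johnson's proof, surveyed in \cite{Ans}, has four stages.
\begin{enumerate}
\item In \cite{I}, ``heavy'' sets are defined through coordinate
  configurations of quasi-minimal sets.  A theory of infinitesimals then
  produces the canonical topology.
\item In \cite{II}, heaviness is identified with full dp-rank, and
  additive infinitesimals are matched with multiplicative ones.  This
  makes squaring an open map.
\item In \cite{V}, lattices of type-definable subspaces are used to show
  that the topology has finite weight.
\item In \cite{VI}, every topology of finite weight is decomposed into
  independent local components.  Openness of squaring leaves room for
  only one component.
\end{enumerate}
We use the same topology, but replace each stage by a direct argument.
\begin{enumerate}
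\item We take full rank as the definition of heavy.  Subadditivity of
  dp-rank and one application of NIP give the topology, with no
  infinitesimals and no need to know that heaviness is definable
  (\S\ref{sec:top}).
\item We build the topology on $\PGL_2$.  The link between addition and
  multiplication is then an identity of $2 \times 2$ matrices
  (Proposition~\ref{squares}).
\item Local boundedness and finite weight come from a single ict-pattern
  (\S\ref{sec:bdd}).
\item From two independent valuations we write down an approximate
  solution of $e^2 = e$ that is near $0$ for one valuation and near $1$
  for the other (\S\ref{sec:idem}).  This gives the contradiction
  without decomposing anything.
\end{enumerate}
The three theorems are deduced in \S\ref{sec:main}.  Johnson's
decomposition theorem \cite[Theorem~1.10]{VI} is no longer needed, but
it too follows quickly from \S\ref{sec:idem}, as we show in the
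supplementary \S\ref{sec:decomp}.

Several ideas are borrowed.  The sets $N(X)$, the use of NIP to compose
their elements, and the conjugation of translations by homotheties come
from \cite[\S6]{I} and \cite[\S3]{II}.  The statements of
Propositions~\ref{ringtop}--\ref{squares} are essentially in
\cite{I,II,V}.  Lemma~\ref{ict} is the pattern used for subgroups in
\cite{CKS}, and the proof of Proposition~\ref{bounded} adapts the
``guarding'' argument of \cite[\S5]{V}.  Lemma~\ref{ring} is as in
\cite{HHJ2,V,Jtrans}, and external definability of overrings is from
\cite{Jnoeth}.  Lemma~\ref{dense} is a variant of the density lemma in
\cite[\S3.2]{VI}, proved by a device from \cite[Proposition~4.1]{V}.
Proposition~\ref{idem} imitates the construction of idempotents in
artinian rings.  The final contradiction, and the passage from it to
Theorem~\ref{thm:shelah}, follow \cite{HHJ2,V,VI}.

\subsection{Conventions}
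Definable sets may use parameters.  We need the following properties of
dp-rank; see \cite{KOU} and \cite[Chapters~3 and~4]{Simon}.

\begin{fact}\label{dp}
  Work in a dp-finite structure, taken to be a monster model in (1) and
  (2).
  \begin{enumerate}
  \item If $X \ne \emptyset$ is definable over a small set $C$, then
    $\dpr(X) = \max_{a \in X} \dpr(a/C)$, and this is $0$ exactly when
    $X$ is finite.  The rank of a finite union is the maximum of the
    ranks, and the rank of a product is their sum.
  \item (Subadditivity) $\dpr(ab/C) \le \dpr(a/Cb) + \dpr(b/C)$.
    Definable maps do not raise rank, and finite-to-one definable maps
    preserve it.  Interpretable structures are dp-finite.
  \item Naming externally definable sets does not change the dp-rank of
    the structure.
  \end{enumerate}
\end{fact}

Part (3) is immediate from Shelah's quantifier elimination for the
expansion by all externally definable sets.  By compactness, a directed
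union of uniformly definable sets is externally definable.

Apart from textbook model theory and valuation theory \cite{EP},
Theorems~\ref{thm:hens}--\ref{thm:vtop} use just two more results.  One
is Macintyre's theorem that infinite $\omega$-stable fields are
algebraically closed \cite{Mac}.  The other is the definability of the
canonical $p$-henselian valuation, in the following form.  It serves only
to obtain the word ``definable'' in Theorem~\ref{thm:shelah}.

\begin{fact}[{Jahnke--Koenigsmann \cite{JK1}; see \cite[\S2]{JK2}}]\label{jk}
  Let $p$ be a prime and let $L$ be a field over which $x^2+1$ and
  $x^p-1$ split.  If $L$ has a Galois extension of degree $p$ and a
  non-trivial henselian valuation, then some non-trivial valuation ring
  of $L$ is definable in the language of rings.
\end{fact}

We write $X+Y$, $X-Y$, and $X \cdot Y$ for the sets of sums, differences,
and products.  If $\Oo$ is a valuation ring and $R$ is a subring of the
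same field, then $R \cdot \Oo$ is a ring, since the modules $r\Oo$ form a
chain.  Two valuation rings of $K$ are \emph{independent} if
$\Oo_1 \cdot \Oo_2 = K$.  For non-trivial rings this holds exactly when
they induce different topologies.  A domain $R$ has \emph{weight at most
$n$} if among any $n+1$ elements of $\Frac(R)$, one lies in the
$R$-module generated by the others.

A \emph{neighborhood} is a neighborhood of $0$ unless we say otherwise.
Consider a Hausdorff non-discrete ring topology on a field $K$.  A set
$S$ is \emph{bounded} if each neighborhood contains $cS$ for some
$c \ne 0$.  The same inclusion then holds for all sufficiently small $c$.
Finite sets are bounded, as are unions, sums, and products of two bounded
sets, but $K$ is not.  If $B$ is a bounded neighborhood, the sets $cB$
($c \ne 0$) form a neighborhood basis, and every bounded set lies in one
of them \cite[\S2]{PZ}.  The topology is a \emph{V-topology} if
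$(K \setminus U)^{-1}$ is bounded for every neighborhood $U$.
V-topologies have bounded neighborhoods \cite[\S3]{PZ}.

\begin{lemma}\label{ring}
  Let $\Kk$ be a monster model of any expansion of a field, with a
  Hausdorff non-discrete ring topology.  Let $B$ be a bounded
  neighborhood, definable over a small model $K_0$.  Then
  $R = \bigcup_{c \in K_0^\times} cB$ is a directed union, and is a
  bounded subring containing $K_0$.  Hence $R$ is externally definable,
  $R \ne \Kk = \Frac(R)$, and the sets $cR$ form a neighborhood basis.
  For a V-topology, $R$ is a valuation ring.
\end{lemma}
\begin{proof}
  As $K_0 \preceq \Kk$, the set $R$ is the union of all $K_0$-definable
  bounded sets.  So the union is directed and is a ring containing
  $K_0$.  Each set $\{d : dcB \subseteq B\}$ is a definable
  neighborhood, so saturation gives $d \ne 0$ with $dR \subseteq B$.
  Thus $R$ is a bounded neighborhood.  For $x \ne 0$ the neighborhood
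  $R \cap xR$ is non-zero, so $x \in \Frac(R)$.  For a V-topology, $R$
  contains $B \cup (\Kk \setminus B)^{-1}$.
\end{proof}

\section{Heavy sets and the canonical topology}\label{sec:top}
Throughout \S\S\ref{sec:top}--\ref{sec:bdd}, $\Kk$ is a monster model of
an expansion of an infinite field, with $\dpr(\Kk) = n < \infty$.  A
definable subset of $\Kk \cup \{\infty\}$ is \emph{heavy} if it has rank
$n$, and \emph{light} otherwise.

A $k$-tuple is \emph{generic} over a small set $C$ if it has rank $kn$
over $C$.  A product of $C$-definable heavy sets contains such a tuple.
By subadditivity, if $(\bar a,\bar b)$ is generic over $C$, then $\bar b$
is generic over $C$ and $\bar a$ is generic over $C\bar b$.

\subsection{Three lemmas}

\begin{lemma}\label{ict}
  In an expansion of a field of dp-rank $n$, there are no infinite sets
  $A_0,\ldots,A_n$ and definable sets $X_0,\ldots,X_n$ such that
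  \[ a_0 + \cdots + a_n \in a + X_i \iff a = a_i \]
  for all $i$, all $a \in A_i$, and all
  $(a_0,\ldots,a_n) \in A_0 \times \cdots \times A_n$.
\end{lemma}
\begin{proof}
  The formulas $x \in a + X_i$, for $a \in A_i$, would form the $i$th
  row of an ict-pattern of depth $n+1$.
\end{proof}

\begin{lemma}\label{split}
  Let ``large'' mean either ``heavy'' or ``infinite.''  Given a large
  definable set $Y$ and a definable family $(B_t)$, there are large
  definable $Y_1,\ldots,Y_r \subseteq Y$ such that no $B_t$ cuts every
  $Y_i$ into two large pieces.
\end{lemma}
\begin{proof}
  Choose $B_{t_1},\ldots,B_{t_m}$ cutting $Y$ into $2^m$ large pieces,
  with $m$ maximal.  The maximum exists by NIP.  Let the $Y_i$ be these
  pieces.
\end{proof}

The next lemma is an analogue of Steinhaus's theorem on difference sets.

\begin{lemma}\label{steinhaus}
  Let $X_1,\ldots,X_m \subseteq \Kk$ be heavy.  There is a heavy set $Z$
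  such that each $X_i$ contains a translate of $Z$, and
  $(X_i - z) \cap (X_i - z')$ is heavy for all $z,z' \in Z$ and all $i$.
  The same holds in the group $\Kk^\times$.
\end{lemma}
\begin{proof}
  Let the $X_i$ be $C$-definable, and put $k = 2n+1$.  Choose
  $z_0 \in \Kk$ and $x_{i1},\ldots,x_{ik} \in X_i$ so that the whole
  tuple $(z_0,\bar x)$ is generic over $C$.  Put $a_{ij} = x_{ij} - z_0$.
  The tuple $(z_0,\bar a)$ is interdefinable with $(z_0,\bar x)$, so it
  is also generic.  The set $Z = \bigcap_{i,j} (X_i - a_{ij})$ is
  definable over $C\bar a$ and contains $z_0$, so it is heavy.  Clearly
  $Z + a_{i1} \subseteq X_i$.

  For $z,z' \in Z$, the set $(X_i - z) \cap (X_i - z')$ is definable
  over $Czz'$ and contains $a_{i1},\ldots,a_{ik}$.  If it were light,
  subadditivity would give
  \[ kn = \dpr(a_{i1} \ldots a_{ik}/C) \le k(n-1) + \dpr(zz'/C)
     \le k(n-1) + 2n, \]
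  contrary to $k > 2n$.  The proof for $\Kk^\times$ is identical.
\end{proof}

\subsection{A topology on $\PGL_2$}
The group $G = \PGL_2(\Kk)$ acts on $\Kk \cup \{\infty\}$ by definable
bijections, so it preserves heaviness.  For heavy $X$, let
\[ N(X) = \{g \in G : X \cap g^{-1}X \text{ is heavy}\}. \]
Removing $0$ and $\infty$ from $X$ does not change $N(X)$.

\begin{proposition}\label{grouptop}
  The finite intersections of the sets $N(X)$ form a neighborhood basis
  at $1$ for a group topology on $G$, possibly non-Hausdorff.
\end{proposition}
\begin{proof}
  We have $1 \in N(X) = N(X)^{-1}$ and $gN(X)g^{-1} = N(gX)$.  It remains
  to find a basic set $V$ with $V \cdot V \subseteq N(X)$.  Apply
  Lemma~\ref{split} to $X$ and the family $(g^{-1}X)_{g \in G}$,
  obtaining heavy $Y_1,\ldots,Y_r \subseteq X$.  Put
  $V = \bigcap_i N(Y_i)$, and let $g,g' \in V$.

  Each $Y_i \cap g^{-1}X$ contains $Y_i \cap g^{-1}Y_i$ and so is heavy.
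  Hence $Y_i \setminus g^{-1}X$ is light for some $i$.  For this $i$, the
  set of $x \in Y_i$ with $g'x \in Y_i$ is heavy, and all its points
  outside a light set satisfy $gg'x \in X$.  Thus $gg' \in N(X)$.
\end{proof}

Define elements of $G$ by
\[ u(s) : x \mapsto x+s, \qquad \ell(s) : x \mapsto \frac{x}{sx+1},
   \qquad h(a) : x \mapsto ax. \]
The \emph{canonical topology} $\tau$ is the group topology on $(\Kk,+)$
pulled back from $G$ along $u$.  The map $\ell$ is also continuous for
$\tau$, because it is the conjugate of $u$ by $x \mapsto 1/x$.

\begin{proposition}\label{ringtop}
  The sets $X - X$, for heavy $X \subseteq \Kk$, form a neighborhood
  basis for $\tau$.  It is a non-discrete ring topology, and is either
  Hausdorff or indiscrete.
\end{proposition}
\begin{proof}
  We have $u^{-1}(N(X)) \subseteq X - X$, and by Lemma~\ref{steinhaus}
  each $\bigcap_i u^{-1}(N(X_i))$ contains $Z - Z$ for some heavy $Z$.
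  This proves the first claim.  In particular, neighborhoods are
  infinite.

  The identity $h(a)u(s)h(a)^{-1} = u(as)$ shows that multiplication by a
  fixed $a \ne 0$ is continuous.  Given a neighborhood $W$, it also gives
  a neighborhood $V$ of $1$ in $G$ such that $as \in W$ whenever
  $h(a), u(s) \in V$.  By Lemma~\ref{steinhaus} for $\Kk^\times$, there
  is a heavy $U$ with $h(U) \subseteq V$.  Then
  $(U - U) \cdot u^{-1}(V) \subseteq W - W$, so multiplication is
  continuous at $(0,0)$.  Thus $\tau$ is a ring topology.  The closure of
  $\{0\}$ is an ideal, so it is $\{0\}$ or $\Kk$.
\end{proof}

It follows that a definable additive subgroup is a neighborhood if and
only if it is heavy.

\subsection{The indiscrete case}

\begin{proposition}\label{morley}
  If $\tau$ is indiscrete, then $\Kk$ has finite Morley rank.
\end{proposition}
\begin{proof}
  Any two heavy sets meet: by Lemma~\ref{steinhaus} they contain
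  translates of one heavy set $Z$, and $Z - Z = \Kk$.  So there is only
  one generic $1$-type over any small set, and by induction only one
  generic $k$-type.  Say that an infinite definable $D \subseteq \Kk$ is
  \emph{$k$-spanning} if $c_1D + \cdots + c_kD$ is heavy for $\bar c$
  generic over the parameters of $D$.  This does not depend on the choice
  of $\bar c$ or of the parameters.

  \emph{Every infinite definable $D$ is $n$-spanning.}  Let $M$ be a
  small model defining $D$, and let $(c_0,\ldots,c_n)$ be generic over
  $M$.  Put $A_i = c_i(D \cap M)$ and $X_i = \sum_{j \ne i} c_jD$.  If
  $d, d_0,\ldots,d_n \in D \cap M$ and $d \ne d_i$, then
  $\sum_j c_jd_j - c_id$ is generic over $M \cup \{c_j : j \ne i\}$.  So
  it lies outside $X_i$ if $X_i$ is light.  By Lemma~\ref{ict}, the $X_i$
  cannot all be light.

  Let $k \ge 1$ be least such that every infinite definable set is
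  $k$-spanning, and fix $D$ that is not $(k-1)$-spanning.

  \emph{The set $D$ has a strongly minimal subset.}  Apply
  Lemma~\ref{split}, for infinite sets, to $D$ and the family
  \[ B_{\bar c,z} = \{d \in \Kk : z - c_kd \in c_1D + \cdots + c_{k-1}D\}, \]
  obtaining $Y_1,\ldots,Y_r \subseteq D$.  If the claim fails, each $Y_i$
  contains infinitely many disjoint infinite definable sets $E_{ij}$.
  Let $M$ be a small model defining all these sets, and take $(\bar c,z)$
  generic over $M$.  The heavy set $c_1E_{ij} + \cdots + c_kE_{ij}$
  contains $z$, so $B_{\bar c,z}$ meets every $E_{ij}$.  For $d \in M$,
  the element $z - c_kd$ is generic over $M\bar c$, so it avoids the
  light set $c_1D + \cdots + c_{k-1}D$.  Hence $B_{\bar c,z}$ is disjoint
  from $M$.  So $B_{\bar c,z}$ cuts every $Y_i$ into two infinite pieces,
  a contradiction.

  Now let $E$ be strongly minimal.  Some $S = c_1E + \cdots + c_kE$ is
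  heavy, and then $S - S = \Kk$.  Thus $\Kk$ is a definable image of
  $E^{2k}$, and has finite Morley rank.
\end{proof}

\section{Boundedness and squares}\label{sec:bdd}
In this section we assume that $\tau$ is Hausdorff.

\begin{proposition}\label{bounded}
  There is a definable bounded neighborhood $B$.
\end{proposition}
\begin{proof}
  Write $\Sigma X$ for the $n$-fold sum $X + \cdots + X$.  An
  \emph{$m$-system} consists of definable neighborhoods $X_1,\ldots,X_m$
  and countably infinite sets $A_1,\ldots,A_m$ such that, for each $i$,
  \begin{itemize}
  \item $A_j \subseteq X_i$ for all $j \ne i$, and
  \item the translates $a + \Sigma X_i$, for $a \in A_i$, are pairwise
    disjoint.
  \end{itemize}
  By Lemma~\ref{ict}, applied to the sets $\Sigma X_i$, there is no
  $(n+1)$-system.  Fix an $m$-system with $m$ maximal, and put
  $B = \bigcap_i X_i$.

  Given a neighborhood $W$, choose a definable neighborhood $X$ with
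  $X + X \cdot (\Sigma X - \Sigma X) \subseteq W$.  Finite sets are
  bounded, so by saturation there is $c \ne 0$ with
  $\bigcup_i A_i \subseteq cX$.  If $B$ had a countably infinite subset
  $A$ with the translates $a + c\Sigma X$ ($a \in A$) pairwise disjoint,
  then $cX$ and $A$ would extend the system.  Therefore
  \[ B \subseteq F + c(\Sigma X - \Sigma X) \]
  for some finite $F$.  Any $d \ne 0$ with $dF \cup \{dc\} \subseteq X$
  satisfies $dB \subseteq W$.
\end{proof}

Fix a small model $K_0$ defining $B$, and let
$R = \bigcup_{c \in K_0^\times} cB$ be the ring of Lemma~\ref{ring}.  By
Fact~\ref{dp}(3), the expansion of $\Kk$ by $R$ has dp-rank $n$.

\begin{proposition}\label{weight}
  The ring $R$ has weight at most $n$, and $\tau$ is a field topology.
\end{proposition}
\begin{proof}
  Suppose $x_i \notin X_i := \sum_{j \ne i} Rx_j$ for $i = 0,\ldots,n$.
  The $X_i$ are $K_0$-vector spaces, so together with $A_i = K_0x_i$ they
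  contradict Lemma~\ref{ict} in $(\Kk,R)$.

  If $\pp_0,\ldots,\pp_n$ were distinct maximal ideals of $R$, then
  elements $x_i \in \bigcap_{j \ne i} \pp_j \setminus \pp_i$ would violate
  this bound on the weight.  So $R$ has finitely many maximal ideals.
  They are non-zero because $R$ is not a field.  The Jacobson radical $J$
  is therefore a non-zero ideal, hence a neighborhood.  For
  $\epsilon \in J$ we have $(1+\epsilon)^{-1} \in 1 + \epsilon R$.  As $R$
  is bounded, inversion is continuous at $1$, and hence on $\Kk^\times$.
\end{proof}

\begin{proposition}\label{squares}
  If $H$ is a heavy definable subgroup of $\Kk^\times$, then $a^2 \in H$
  for all $a$ sufficiently close to $1$.
\end{proposition}
\begin{proof}
  We use the standard factorization
  \[
    \begin{pmatrix} a & 0 \\ 0 & a^{-1} \end{pmatrix} =
    \begin{pmatrix} 1 & 0 \\ a^{-1}-1 & 1 \end{pmatrix}
    \begin{pmatrix} 1 & 1 \\ 0 & 1 \end{pmatrix}
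    \begin{pmatrix} 1 & 0 \\ a-1 & 1 \end{pmatrix}
    \begin{pmatrix} 1 & -a^{-1} \\ 0 & 1 \end{pmatrix}.
  \]
  In $G$ it reads $h(a^2) = \ell(a^{-1}-1)\,u(1)\,\ell(a-1)\,u(-a^{-1})$.
  The right side is a continuous function of $a$, with value $1$ at
  $a = 1$.  So $h(a^2) \in N(H)$ for $a$ near $1$.  Then $H$ meets
  $a^{-2}H$, that is, $a^2 \in H$.
\end{proof}

\section{Density and approximate idempotents}\label{sec:idem}
This section is pure algebra.  Let $R$ be any domain of weight at most
$n$, with fraction field $K$.  Let $\Oo_1,\Oo_2 \supseteq R$ be
independent non-trivial valuation rings of $K$, with valuations $v_1,v_2$
and maximal ideals $\mm_1,\mm_2$.

\begin{lemma}\label{dense}
  There is $\gamma \ge 0$ in the value group of $v_2$ such that $R$
  contains elements $x$ with $v_2(x) = \gamma$ and $v_1(x)$ arbitrarily
  large.
\end{lemma}
\begin{proof}
  Put $\Oo = \Oo_1 \cap \Oo_2$.  Choose $b_1,\ldots,b_m \in K$ and
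  $c \in K^\times$ such that
  \begin{equation}\label{eq:indep}
    b_i \notin c\Oo + \sum_{j \ne i} Rb_j \quad \text{for all } i,
  \end{equation}
  with $m$ maximal.  This is possible because (\ref{eq:indep}) forces
  $m \le n$.  After rescaling, we may assume that all $b_i \in R$.

  Let $z, c' \in c\Oo$ with $c' \ne 0$.  By maximality, (\ref{eq:indep})
  fails for the tuple $(b_1,\ldots,b_m,z)$ and the scalar $c'$.  It cannot
  fail at any $b_i$, because $c'\Oo + Rz \subseteq c\Oo$.  So it fails at
  $z$, giving
  \[ z \in c'\Oo + \sum_j Rb_j \subseteq c'\Oo + R. \]
  By the approximation theorem, we can take $v_1(z)$ and $v_1(c')$ as
  large as we like, with $v_2(z) = v_2(c) < v_2(c')$.  Any $x \in R$ with
  $x - z \in c'\Oo$ then has $v_1(x)$ large and $v_2(x) = v_2(c)$.  Put
  $\gamma = v_2(c)$.
\end{proof}

\begin{proposition}\label{idem}
  There is $t \in K^\times$ such that, for every $s \in K^\times$, some
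  $e \in t^{-1}R$ satisfies
  \[ e - e^2 \in sR, \qquad e \in \mm_1, \qquad 1 - e \in \mm_2. \]
\end{proposition}
\begin{proof}
  Suppose that for each $t$ there is some $s(t)$ admitting no such $e$.
  We may replace $s(t)$ by any non-zero element of $s(t)R$.  Since
  $K = \Frac(R)$, we can thus arrange that $s(t) \in R$ and
  $v_2(s(t)) > 2^n\gamma$.  Define $t_n,\ldots,t_0 \in R$ by
  \[ t_n = 1, \qquad t_{j-1} = s(t_j)\,t_j^2. \]
  By Lemma~\ref{dense}, choose $x \in R$ with $v_2(x) = \gamma$ and
  $v_1(x) > v_1(t_0)$.  Put $y_j = x^{2^j}$.

  One of $t_0y_0,\ldots,t_ny_n$, say $t_jy_j$, lies in the $R$-module
  generated by the others.  The terms before it lie in $s(t_j)t_j^2R$, and
  the terms after it lie in $y_j^2R$.  So there are $r,r' \in R$ with
  \[ t_jy_j = r\,s(t_j)\,t_j^2 + r'y_j^2. \]
  Dividing by $t_jy_j$, we get
  \[ e := \frac{r'y_j}{t_j}, \qquad 1 - e = \frac{r\,s(t_j)\,t_j}{y_j},
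     \qquad e - e^2 = rr's(t_j). \]
  Here $e \in t_j^{-1}R$, while $v_1(e) \ge v_1(x) - v_1(t_0) > 0$ and
  $v_2(1-e) \ge v_2(s(t_j)) - 2^j\gamma > 0$.  This contradicts the choice
  of $s(t_j)$.
\end{proof}

The bound $e \in t^{-1}R$ will matter only in \S\ref{sec:decomp}.

\section{Henselianity and the Shelah conjecture}\label{sec:main}

\begin{theorem}\label{comparable}
  In a dp-finite expansion of a field, any two definable valuation rings
  are comparable.
\end{theorem}
\begin{proof}
  Suppose $\Oo_1,\Oo_2$ are incomparable.  They induce independent
  non-trivial valuation rings on the residue field of
  $\Oo_1 \cdot \Oo_2$, which is interpretable.  So we may assume that
  $\Oo_1,\Oo_2$ are independent and non-trivial, and that the field is a
  monster model $\Kk$.

  The maximal ideal $\mm_i$ is heavy, because
  $\Kk = \Oo_i \cup (\mm_i \setminus \{0\})^{-1}$ and $\mm_i$ contains a
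  scaled copy of $\Oo_i$.  So $I = \mm_1 \cap \mm_2$ is a
  $\tau$-neighborhood, and in particular is heavy.  As $I \ne \Kk$, the
  topology $\tau$ is Hausdorff and \S\ref{sec:bdd} applies.

  \emph{The set $P = \{x - x^2 : x \in I\}$ is a neighborhood.}  In
  characteristic $2$ it is a heavy additive subgroup.  In any other
  characteristic, $H = \{(1-2x)^4 : x \in I\}$ is a heavy subgroup of
  $\Kk^\times$.  By Proposition~\ref{squares}, every sufficiently small
  $\delta \in I$ has $(1-4\delta)^2 \in H$.  Thus, for some $x \in I$,
  \[ 1 - 4\delta = \pm(1-2x)^2 = \pm\bigl(1 - 4(x - x^2)\bigr). \]
  The minus sign would give $1 = 2(\delta + x - x^2) \in I$.  So
  $\delta = x - x^2 \in P$.

  Since $R$ is bounded, $sR \subseteq P$ for some $s \ne 0$.  Also
  $R \cdot \Oo_i \subseteq s^{-1}\Oo_i$.  So the rings $R \cdot \Oo_i$ are
  independent non-trivial valuation rings containing $R$, and their
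  maximal ideals lie in the $\mm_i$.  Proposition~\ref{idem} gives
  $e \in \mm_1$ with $1 - e \in \mm_2$ and $e - e^2 \in P$.  Write
  $e - e^2 = x - x^2$ with $x \in I$.  Then $x = e$ or $x = 1-e$.  In the
  first case $1 \in \mm_2$, and in the second $1 \in \mm_1$, which is
  absurd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hens}]
  Let $(K,\Oo)$ be dp-finite, and let $\Oo_1,\Oo_2$ extend $\Oo$ to a
  field $L$ of finite degree $d$ over $K$.  Identify $L$ with $K^d$.  A
  finitely generated $\Oo$-submodule of $K^d$ is free, so it is generated
  by $d$ elements.  Each $\Oo_i$ is the directed union of its finitely
  generated submodules, and is therefore externally definable.  Hence
  $(L,\Oo_1,\Oo_2)$ is dp-finite, and $\Oo_1,\Oo_2$ are comparable.
  Comparable extensions of a valuation ring to an algebraic extension are
  equal.  So $\Oo$ extends uniquely to every finite extension of $K$.
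\end{proof}

\begin{proposition}\label{exists}
  Let $\Kk$ be a monster model of a dp-finite expansion of a field, not of
  finite Morley rank.  Then $\Kk$ has a non-trivial valuation ring $\Oo$
  such that the expansion by $\Oo$ is dp-finite and the topology of $\Oo$
  is definable in $\Kk$.
\end{proposition}
\begin{proof}
  By Proposition~\ref{morley}, $\tau$ is Hausdorff.  Let $B, K_0, R$ be as
  in \S\ref{sec:bdd}.  By the bound on the weight, every $R$-submodule of
  $\Kk$ is a directed union of modules $Rx_1 + \cdots + Rx_n$.  So the
  valuation rings containing $R$ are externally definable in $(\Kk,R)$,
  and by Theorem~\ref{comparable} they form a chain.  Their intersection,
  the integral closure of $R$, is therefore a valuation ring $\Oo$.  It is
  non-trivial because $R$ is not a field, and $(\Kk,\Oo)$ is dp-finite.

  Now $\Oo$ is the union of the definable sets
  $\{x : x^k \in cB + cBx + \cdots + cBx^{k-1}\}$, for $k \ge 1$ and
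  $c \in K_0^\times$.  Its maximal ideal
  $\mm = \{0\} \cup (\Kk \setminus \Oo)^{-1}$ is thus type-definable over
  $K_0$.  By saturation, there is a definable set $C$ with
  $\mm \subseteq C \subseteq \Oo$.  The sets $cC$ form a neighborhood
  basis for the topology of $\Oo$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vtop}]
  A definable V-topology has a basis $\{cC : c \ne 0\}$ with $C$
  definable.  The statement that $C$ gives a V-topology in this way is
  first-order in the parameters of $C$.  So is the statement that two
  such sets give the same topology.  We may therefore work in a monster
  model, where existence is Proposition~\ref{exists}.  By
  Lemma~\ref{ring}, any two definable V-topologies are induced by
  externally definable non-trivial valuation rings.  These are comparable
  by Theorem~\ref{comparable}, so the topologies agree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shelah}]
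  Let $K$ be an infinite dp-finite field, neither algebraically closed nor
  real closed.  Let $\Kk \succeq K$ be a monster model in the language of
  rings.  By Macintyre's theorem, $\Kk$ does not have finite Morley rank.
  By Proposition~\ref{exists} and Theorem~\ref{thm:hens}, it has a
  non-trivial henselian valuation.

  The field $\Kk$ is perfect.  Otherwise, in characteristic $q$, some map
  $(x,y) \mapsto x^q + ty^q$ would embed $\Kk^2$ in $\Kk$, contradicting
  Fact~\ref{dp}.  By the Artin--Schreier theorem, $\Kk(\sqrt{-1})$ has a
  non-trivial finite Galois extension.  Take the fixed field of a subgroup
  of prime order $p$ in its Galois group, and adjoin the $p$th roots of
  unity.  The last step has degree prime to $p$, so the resulting field
  $L$ still has a Galois extension of degree $p$.

  By Fact~\ref{jk}, $L$ has a non-trivial definable valuation ring.  Its
  restriction to $\Kk$ is non-trivial and definable.  As $K \preceq \Kk$,
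  the field $K$ has such a ring as well, and this ring is henselian by
  Theorem~\ref{thm:hens}.
\end{proof}

\section{The decomposition of W-topologies}\label{sec:decomp}
Nothing above depends on this section, and here no structure is assumed to
be dp-finite.  A Hausdorff non-discrete ring topology on a field $K$ is a
\emph{W-topology} if it has a bounded neighborhood $B$ such that, for some
$n$, any $x_0,\ldots,x_n \in K$ satisfy $x_i \in \sum_{j \ne i} Bx_j$ for
some $i$.  A \emph{V-coarsening} is a coarser V-topology.  Like \cite{VI},
we quote the fact that every W-topology has at least one V-coarsening
\cite[Theorem~4.10]{V}.

\begin{theorem}[{\cite[Theorem~1.10]{VI}}]
  Every W-topology $\tau$ on $K$ has coarser W-topologies
  $\tau_1,\ldots,\tau_m$ such that the diagonal map
  $(K,\tau) \to \prod_i (K,\tau_i)$ is a topological embedding with dense
  image.  Each $\tau_i$ has exactly one V-coarsening, and each
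  V-coarsening of $\tau$ arises from exactly one $\tau_i$.
\end{theorem}
\begin{proof}
  Name all subsets of $K$, and let $K^*$ be a monster model extending $K$.
  Write $S^*$ for the extension of $S \subseteq K$.  By Lemma~\ref{ring},
  $R = \bigcup_{c \in K^\times} cB^*$ is a bounded ring with fraction
  field $K^*$.  It has weight at most $n$, since it contains $B^*$.  The
  set $I = \bigcap_{c \in K^\times} cB^*$ is a non-zero ideal of $R$.  As
  usual, the completion $\widehat K$ of $(K,\tau)$ is the subring of $R/I$
  formed by the classes of elements that lie in $K + U^*$ for every
  neighborhood $U$.

  \emph{Step 1: $R/I$ has finitely many idempotents, and all lie in
  $\widehat K$.}  If $e_0,\ldots,e_n \in R$ are orthogonal idempotents
  modulo $I$, then some $e_i$ is in $\sum_{j \ne i} Re_j$.  Multiplying by
  $e_i$ shows $e_i \in I$.  So $R/I$ has at most $2^n$ idempotents.

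  Let $e \in cB^*$ be idempotent modulo $I$, where $c \in K^\times$, and
  let $U$ be a symmetric neighborhood.  By saturation, there is a
  neighborhood $U'$ such that $E = \{x \in cB : x - x^2 \in U'\}$ does not
  contain $2^n+1$ elements with all pairwise differences outside $U$.
  Then $E \subseteq F + U$ for a finite $F \subseteq K$, so
  $e \in E^* \subseteq K + U^*$.

  \emph{Step 2: if $\tau$ has two V-coarsenings, then $\widehat K$ has an
  idempotent other than $0$ and $1$.}  By Lemma~\ref{ring}, the two
  coarsenings give non-trivial valuation rings $\Oo_1,\Oo_2 \supseteq R$.
  They induce different topologies, so they are independent.  Apply
  Proposition~\ref{idem}, noting that $R$ lies in a scaled copy of $B^*$
  and that neither $e$ nor $1-e$ is in $\mm_1 \cap \mm_2$.  We obtain
  non-zero $d,d' \in K^*$ such that
  \[ \forall s \ne 0 \ \exists e \in dB^* : \quad e - e^2 \in sB^*,
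     \quad e \notin d'B^*, \quad 1 - e \notin d'B^*. \]
  As $K \preceq K^*$, we may take $d,d' \in K$.  Choosing
  $s \in I \setminus \{0\}$ now gives a non-trivial idempotent of $R/I$.
  It lies in $\widehat K$ by Step~1.

  \emph{Step 3.}  Write $\widehat K = \prod_i \widehat Ke_i$, where
  $e_1,\ldots,e_m$ are the primitive idempotents.  Let $\tau_i$ be the
  topology on $K$ pulled back along the injective map $x \mapsto xe_i$.
  Since $K$ is dense in $\widehat K$, the diagonal map is an embedding
  with dense image.  If $\overline B$ is the closure of $B$ in
  $\widehat K$, then $\{x \in K : xe_i \in \overline Be_i\}$ is a bounded
  $\tau_i$-neighborhood containing $B$.  So $\tau_i$ is a W-topology.  Its
  completion $\widehat Ke_i$ has no non-trivial idempotents, so by Step~2
  it has only one V-coarsening.

  Finally, a V-coarsening $\sigma$ of $\tau$ gives a continuous
  homomorphism from $\widehat K$ to the completion of $(K,\sigma)$, which
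  is a field.  Exactly one $e_i$ is sent to $1$.  The homomorphism factors
  through $\widehat Ke_i$ for this $i$ only, so $\sigma$ is coarser than
  exactly one $\tau_i$.
\end{proof}

\section{Remaining questions}
\begin{enumerate}
\item Proposition~\ref{grouptop} uses only NIP and the fact that the light
  sets form a $G$-invariant ideal.  Does every strongly dependent field
  carry such an ideal for which Lemma~\ref{steinhaus} holds?  The Shelah
  conjecture for strongly dependent fields has been proved in the stable
  case by Johnson and Ye \cite{JY}.
\item Can finite weight be replaced, in Proposition~\ref{idem}, by a
  condition that holds in every NIP domain?
\end{enumerate}

\end{document}
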